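# A short proof of the failure of the parametric h-principle for maps with prescribed Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coffey showed that maps $f\colon S^2\to S^2$ with prescribed Jacobian $f^*\sigma=\mu_\kappa$ violate the parametric $h$-principle. Here $\mu_\kappa$ has integral $\pm\kappa$ over the two hemispheres. The solution spaces for $0<\kappa<1$ share one weak homotopy type, and the comparison map to the solution space for $\kappa=1$ is not an equivalence.

We give a short proof. A non-surjective map lifts to the universal cover of a punctured sphere. This cover is the plane with its standard area form, and there the map can be rescaled. Rescaling gives both the constancy of the homotopy type and the obstruction. The argument also shows that the parametric $h$-principle fails for each individual $\kappa<1$.

## 1 Introduction

Let $M$ and $N$ be closed oriented $n$-manifolds, $\sigma$ a volume form on $N$, and $\mu$ an $n$-form on $M$. Arnold asked when the space $\mathcal M_\mu$ of maps $f\colon M\to N$ with $f^*\sigma=\mu$ is nonempty. Taking jets embeds $\mathcal M_\mu$ in a space of formal solutions:

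$$i\colon\mathcal M_\mu\hookrightarrow\mathcal{BM}_\mu .$$

Gromov and Eliashberg [GE73] proved that, when $\mu$ changes sign, a formal solution of the correct degree can be deformed to a genuine one. The **parametric $h$-principle** would assert more, namely that $i$ is a weak homotopy equivalence. Coffey [Cof05] found a counterexample with $M=N=S^2$. We reprove his main theorem below as Theorem 2.4.

**The earlier proof.** Coffey's argument has two halves. To compare solution spaces, he forces families of maps to overlap themselves by pushing them along bands, then corrects their areas using scaling functions and a parametric Moser argument. To detect an obstruction, he converts a loop of maps into a loop of homeomorphisms of the disc. He studies that loop using transversality, Kneser's theorem, Alexander tricks and a Mayer–Vietoris argument. We know of no other proof.

**The proof given here.** We replace both halves by one lemma, Lemma 3.3: a deformation of non-surjective maps $S^2\to S^2$ may be carried out on their lifts to $\mathbb R^2$. Multiplying a lift by a positive constant changes its area at will, which compares the solution spaces. Shrinking a lift to a point shows that every loop of non-surjective maps is contractible among continuous maps. At $\kappa=1$, on the other hand, there is an explicit loop of solutions which is the Hopf map composed with a map of degree $\pm1$.

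**Sources.** We take three ideas from [Cof05]: modelling the solutions on non-surjective maps, gluing weak equivalences over an open cover, and the loop that rotates one hemisphere against the other. Beyond elementary topology, we use only the classical theorems of Moser [Mos65] and Greene–Shiohama [GS79] on volume forms, and a standard gluing lemma [McC66, Gra75]. The Appendix proves the gluing lemma and the finitely differentiable version of Moser's lemma that we need.

Fold maps with no condition on area are treated by Eliashberg and Mishachev [EM11]. For closed surfaces they show that genuine fold maps realize all the homotopy groups of the formal ones. Part 5 of Theorem 2.4 shows that this fails once a small area is prescribed.

## 2 The counterexample

We recall the setting of [Cof05].

**Notation 2.1.** $M$ and $N$ are 2-spheres, and $\sigma$ is a smooth area form on $N$ with $\int_N\sigma=1$. A smooth simple closed curve $\gamma$ divides $M$ into open discs $H_+$ and $H_-$. Near $\gamma$ we have coordinates $(y,\theta)$, where $\theta\in\mathbb R/2\pi\mathbb Z$ and $\pm y>0$ on $H_\pm$. We fix integers $l\ge q\ge1$.

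**Definition 2.2.** For each $0<\kappa\le1$, let $\mu_\kappa$ be a $C^l$ two-form on $M$ which vanishes exactly on $\gamma$ and satisfies

$$\mu_\kappa=y^{2q+1}\,dy\wedge d\theta\ \text{ near }\gamma,\qquad \int_{H_\pm}\mu_\kappa=\pm\kappa .$$

**Definition 2.3.**

1. $\mathcal M_{\mu_\kappa}$ is the space of $C^q$ maps $f\colon M\to N$ with $f^*\sigma=\mu_\kappa$. Such maps have degree $0$.
2. $\mathcal{BM}$ is the space of continuous sections $s$ of the jet bundle $J^q(M,N)\to M$ such that:
   - for $x$ near $\gamma$, $s(x)$ is the $q$-jet of a germ pulling $\sigma$ back to $\mu_1$;
   - the 1-jet of $s$ is an isomorphism over $H_\pm$, preserving orientation over $H_+$ and reversing it over $H_-$;
   - the underlying map $M\to N$ has degree $0$.
3. $\mathcal{BM}_{\mu_\kappa}\subset\mathcal{BM}$ consists of the sections for which every $s(x)$ is the $q$-jet of a germ pulling $\sigma$ back to $\mu_\kappa$.

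Write $i_\kappa\colon\mathcal M_{\mu_\kappa}\to\mathcal{BM}_{\mu_\kappa}$ for $f\mapsto j^qf$, and $j_\kappa\colon\mathcal{BM}_{\mu_\kappa}\to\mathcal{BM}$ for the inclusion.

The condition on germs may be imposed near $x$ or only at $x$. Our proof works for either reading.

**Theorem 2.4.** *There are spaces $\mathcal{NS}\subset\widehat{\mathcal{NS}}$ with the following properties.*

1. *For each $0<\kappa<1$ there is a weak equivalence $\alpha_\kappa\colon\mathcal M_{\mu_\kappa}\to\mathcal{NS}$.*
2. *There is a weak equivalence $\alpha_1\colon\mathcal M_{\mu_1}\to\widehat{\mathcal{NS}}$.*
3. *For $0<\kappa<1$ the diagram*

$$\begin{array}{ccccc}
\widehat{\mathcal{NS}}&\xleftarrow{\ \alpha_1\ }&\mathcal M_{\mu_1}&\xrightarrow{\ i_1\ }&\mathcal{BM}_{\mu_1}\\
&&&&\downarrow{\scriptstyle j_1}\\
\uparrow{\scriptstyle i_{\rm ob}}&&&&\mathcal{BM}\\
&&&&\uparrow{\scriptstyle j_\kappa}\\
\mathcal{NS}&\xleftarrow{\ \alpha_\kappa\ }&\mathcal M_{\mu_\kappa}&\xrightarrow{\ i_\kappa\ }&\mathcal{BM}_{\mu_\kappa}
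\end{array}$$

   *commutes up to homotopy. That is, there is a map $\delta\colon\widehat{\mathcal{NS}}\to\mathcal{BM}$ with $\delta\alpha_1=j_1i_1$ and $\delta\, i_{\rm ob}\alpha_\kappa\simeq j_\kappa i_\kappa$.*

4. *The inclusion $i_{\rm ob}$ is not a weak equivalence.*
5. *For each $0<\kappa<1$ the space $\mathcal M_{\mu_\kappa}$ is nonempty, and $i_\kappa$ is not surjective on $\pi_1$ at any base point. Thus the parametric $h$-principle fails for $\mu_\kappa$.*

Parts 1–4 are [Cof05, Theorem 2.6], although the spaces we construct differ from the ones used there. Coffey deduces that the principle fails for some $\kappa\in(0,1]$. Part 5 sharpens that conclusion.

**Corollary 2.5.** *The weak homotopy type of $\mathcal M_{\mu_\kappa}$ is independent of $\kappa\in(0,1)$.*

### 2.1 Strategy and conventions

Section 3 constructs the model spaces and proves parts 1–3. Section 4 writes down a loop in $\mathcal M_{\mu_1}$. Section 5 shows that no loop of non-surjective maps is homotopic to it, and deduces parts 4 and 5.

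Spaces of $C^r$ maps carry the $C^r$ topology, and $I=[0,1]$. Recall that an inclusion $Y\subset X$ is a weak equivalence exactly when every map $(D^k,\partial D^k)\to(X,Y)$, $k\ge0$, is homotopic rel boundary to a map into $Y$.

## 3 Construction of the model spaces

We use two standard facts, both proved in the Appendix.

**Lemma 3.1 (Gluing; [McC66, Theorem 6]).** *Let $Y\subset X$, and let $\mathcal U$ be an open cover of $X$ which is closed under finite intersections. If $Y\cap U\subset U$ is a weak equivalence for every $U\in\mathcal U$, then so is $Y\subset X$.*

**Lemma 3.2 (Moser [Mos65]).** *Let $\omega,\omega'$ be $C^l$ two-forms on $M$ which vanish exactly on $\gamma$, agree near $\gamma$, and have equal integrals over each of $H_\pm$. Then there is a path $\psi_t$, $t\in I$, of $C^l$ diffeomorphisms of $M$, all equal to the identity near $\gamma$, with $\psi_0=\mathrm{id}$ and $\psi_1^*\omega=\omega'$.*

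### 3.1 Lifting non-surjective maps to the plane

Let $F\subset N$ be a finite set with at least two points. The universal cover of $N\setminus F$ is diffeomorphic to $\mathbb R^2$. It has infinitely many sheets, so the lift of $\sigma$ has infinite area. By the theorem of Greene and Shiohama [GS79], every smooth area form on $\mathbb R^2$ of infinite total area is diffeomorphic to the standard form $dA$. We may therefore fix a smooth covering map

$$p_F\colon\mathbb R^2\to N\setminus F,\qquad p_F^*\sigma=dA .$$

**Lemma 3.3 (Lifting).** *Let $r\ge0$, and let $Y\subset X$ be spaces of non-surjective $C^r$ maps $M\to N$. Put*

$$\widetilde X_F=\{g\in C^r(M,\mathbb R^2):p_F\circ g\in X\},$$

*and define $\widetilde Y_F$ likewise. If $\widetilde Y_F$ is a strong deformation retract of $\widetilde X_F$ for every $F$, then $Y\subset X$ is a weak equivalence.*

**Proof.** The sets $X_F=\{f\in X:f(M)\cap F=\varnothing\}$ are open and satisfy $X_F\cap X_{F'}=X_{F\cup F'}$. They cover $X$, since a non-surjective map misses an open set. By Lemma 3.1 it suffices to treat $Y\cap X_F\subset X_F$.

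A family $(D^k,\partial D^k)\to(X_F,Y\cap X_F)$ gives a map $D^k\times M\to N\setminus F$. This map lifts through $p_F$, because $D^k\times M$ is simply connected. As $p_F$ is a local diffeomorphism, the lift is a continuous family $(D^k,\partial D^k)\to(\widetilde X_F,\widetilde Y_F)$. Apply the deformation retraction and compose with $p_F$. $\square$

### 3.2 The space $\mathcal{NS}$

**Definition 3.4.** Let $\mathcal X$ be the space of $C^q$ maps $f\colon M\to N$ such that $f^*\sigma=c(f)\,\mu_1$ for some constant $c(f)>0$. The function $c(f)=\int_{H_+}f^*\sigma$ is continuous. Let $\mathcal{NS}\subset\mathcal X$ consist of the non-surjective maps, and let $\mathcal{NS}_\kappa$ be the subspace of $\mathcal{NS}$ on which $c=\kappa$.

**Proposition 3.5.** *For every $\kappa>0$ the inclusion $\mathcal{NS}_\kappa\subset\mathcal{NS}$ is a weak equivalence.*

**Proof.** We apply Lemma 3.3. The lifts are the $C^q$ maps $g\colon M\to\mathbb R^2$ with $g^*dA=c(g)\mu_1$ for some $c(g)>0$. The homotopy

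$$g\longmapsto\big(\kappa/c(g)\big)^{t/2}\,g,\qquad t\in I,$$

is a strong deformation retraction onto those with $c(g)=\kappa$. $\square$

**Lemma 3.6.** *If $f\in\mathcal X$ and $c(f)<1$, then $f$ is not surjective.*

**Proof.** Suppose $f$ is surjective. Every point outside the null set $f(\gamma)$ is a regular value. Its preimages have signed count $\deg f=0$, so one of them lies in $H_+$. Hence $1=\int_{f(H_+)}\sigma\le\int_{H_+}f^*\sigma=c(f)$. $\square$

It remains to pass from $\mu_\kappa$ to $\kappa\mu_1$ by a change of variables. For $c>0$, let $\lambda_c$ be the time $\log c$ flow of a fixed smooth vector field on $M$ which equals $-\frac{y}{2q+2}\,\partial_y$ near $\gamma$. Then $\lambda_1=\mathrm{id}$, each $\lambda_c$ preserves $H_\pm$, and

$$\lambda_c^*(c\mu_1)=\mu_1\quad\text{near }\gamma. \tag{3.1}$$

Fix $\kappa<1$. Lemma 3.2 gives a path $\psi_t$ with $\psi_1^*\mu_\kappa=\lambda_\kappa^*(\kappa\mu_1)$. Define

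$$\alpha_\kappa(f)=f\circ\psi_1\circ\lambda_\kappa^{-1}.$$

This is a homeomorphism from $\mathcal M_{\mu_\kappa}$ onto $\{f\in\mathcal X:c(f)=\kappa\}$, which equals $\mathcal{NS}_\kappa$ by Lemma 3.6. **Part 1** now follows from Proposition 3.5.

### 3.3 The space $\widehat{\mathcal{NS}}$

The spaces $\mathcal{NS}$ and $\mathcal M_{\mu_1}$ intersect in $\mathcal{NS}_1$. We join them by a cylinder over this intersection:

$$\widehat{\mathcal{NS}}=(\mathcal{NS}\times\{0\})\ \cup\ (\mathcal{NS}_1\times I)\ \cup\ (\mathcal M_{\mu_1}\times\{1\})\ \subset\ \mathcal X\times I .$$

Set $i_{\rm ob}(f)=(f,0)$ and $\alpha_1(f)=(f,1)$.

Let $A$ and $B$ be the open subsets of $\widehat{\mathcal{NS}}$ on which the second coordinate is $<1$ and $>0$ respectively. Moving that coordinate deformation retracts $A$ onto $\mathcal{NS}\times\{0\}$, and $B$ onto $\mathcal M_{\mu_1}\times\{1\}$. Since $A\cap B=\mathcal{NS}_1\times(0,1)$, Proposition 3.5 shows that $A\cap B\subset A$ is a weak equivalence. By Lemma 3.1, applied to the cover $\{A,B,A\cap B\}$, so is $B\subset\widehat{\mathcal{NS}}$. This proves **part 2**.

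### 3.4 The diagram commutes

For $(f,t)\in\widehat{\mathcal{NS}}$ define

$$\delta(f,t)=j^q\big(f\circ\lambda_{c(f)}\big).$$

This section lies in $\mathcal{BM}$ by (3.1). Since $\lambda_1=\mathrm{id}$, we have $\delta\alpha_1=j_1i_1$. For $f\in\mathcal M_{\mu_\kappa}$ we have $\delta\, i_{\rm ob}\alpha_\kappa(f)=j^q(f\circ\psi_1)$. The sections $j^q(f\circ\psi_t)$ lie in $\mathcal{BM}$, because $\psi_t$ is the identity near $\gamma$. They give the required homotopy to $j_\kappa i_\kappa(f)=j^qf$. This proves **part 3**.

## 4 The obstruction cycle

Call a loop of continuous maps $f_t\colon M\to N$, $t\in S^1$, **essential** if the map $S^1\times M\to N$, $(t,x)\mapsto f_t(x)$, is not null-homotopic. This property is invariant under free homotopy of loops.

### 4.1 Coordinates

Identify $M$ with the unit sphere so that $y$ and $\theta$ near $\gamma$ extend to the height and the longitude. By Moser's theorem [Mos65], area forms of equal total area on $S^2$ are diffeomorphic. So we may take $N=\mathbb{CP}^1$ with the $SU(2)$-invariant form

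$$\sigma=\tfrac1{2\pi}\,du\wedge d\vartheta\qquad\text{at the point }[\sqrt u\,e^{i\vartheta}:\sqrt{1-u}\,].$$

Let $\eta\colon S^3\to N$, $\eta(z_0,z_1)=[z_0:z_1]$, be the Hopf fibration.

Choose an even function $a\colon[-1,1]\to[0,1]$, smooth with positive derivative on $(0,1]$, such that

$$a(y)=\sqrt{\tfrac{\pi}{q+1}}\;|y|^{q+1}\ \text{ near }0,\qquad a(y)=|y|\ \text{ near }\pm1 .$$

Then $b=\sqrt{1-a^2}\,e^{-i\theta}$ is a smooth map $M\to\mathbb C$.

### 4.2 Rotating one hemisphere against the other

Define $\Phi\colon S^1\times M\to S^3$ and $h_t\colon M\to N$ by

$$\Phi(t,x)=\begin{cases}(a\,e^{it},\ b)& y\ge0,\\ (a,\ b)& y\le0,\end{cases}\qquad h_t(x)=\eta(\Phi(t,x)).$$

The $q$-jet of $a$ vanishes along $\gamma$, so $h_t$ is a continuous loop of $C^q$ maps. It is the middle third of the loop in [Cof05, §4.2].

**Proposition 4.1.** *The loop $h_t$ is essential.*

**Proof.** The point $(i,1)/\sqrt2$ has exactly one preimage under $\Phi$, and $\Phi$ is a local diffeomorphism there. So $\deg\Phi=\pm1$. If $\eta\circ\Phi$ were null-homotopic, lifting the homotopy would deform $\Phi$ into a single Hopf circle. Its degree would then be $0$. $\square$

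**Proposition 4.2.** *The space $\mathcal M_{\mu_1}$ contains an essential loop, and $\mathcal{NS}$ is nonempty.*

**Proof.** The map $h_t$ is given by $u=a^2$, with $\vartheta=\theta+t$ on $H_+$ and $\vartheta=\theta$ on $H_-$. Hence, for every $t$,

$$h_t^*\sigma=\nu:=\tfrac1{2\pi}\,d(a^2)\wedge d\theta .$$

The form $\nu$ equals $y^{2q+1}dy\wedge d\theta$ near $\gamma$. Near the poles it is $y/\pi$ times the round area form $dy\wedge d\theta$. Thus it is smooth and vanishes exactly on $\gamma$, and $\int_{H_\pm}\nu=\pm1$.

By Lemma 3.2 there is a $C^l$ diffeomorphism $\psi$, isotopic to the identity, with $\psi^*\nu=\mu_1$. Then $h_t\circ\psi$ is an essential loop in $\mathcal M_{\mu_1}$. Finally, $b^*dA=\pi\nu$, so $p_F\circ b\circ\psi\in\mathcal{NS}$ for any $F$. $\square$

## 5 Non-surjective maps carry no essential loop

**Proposition 5.1.** *The constant maps give a weak equivalence from $N$ to the space of non-surjective continuous maps $M\to N$. In particular, no loop of non-surjective maps is essential.*

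**Proof.** Apply Lemma 3.3 with $r=0$, taking $X$ to be all non-surjective maps and $Y$ the constant maps. Then $\widetilde X_F=C^0(M,\mathbb R^2)$, and $\widetilde Y_F$ consists of the constant maps. For a fixed $x_0\in M$, the homotopy $g\mapsto(1-t)g+t\,g(x_0)$ is a strong deformation retraction of the first space onto the second.

As $N$ is simply connected, every loop of non-surjective maps therefore contracts to a single constant map. $\square$

### 5.1 The inclusion $i_{\rm ob}$ is not an equivalence

Suppose that $i_{\rm ob}$ is a weak equivalence. Then the loop $\alpha_1(h_t\circ\psi)$ is freely homotopic in $\widehat{\mathcal{NS}}$ to a loop in $\mathcal{NS}\times\{0\}$. Forgetting the second coordinate, we have deformed an essential loop into a loop of non-surjective maps. This contradicts Proposition 5.1 and proves **part 4**.

### 5.2 A formal loop which cannot be made genuine

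Let $\kappa<1$. By part 1 and Proposition 4.2, $\mathcal M_{\mu_\kappa}$ is nonempty. Let $f$ be any point of it. Identify $S^3$ with $SU(2)$ by taking the first column of a matrix, so that $\eta(G)=G\cdot[1:0]$. Put

$$G_{t,x}=\Phi(t,x)\,\Phi(0,x)^{-1},\qquad s_t(x)=j^q_x\big(G_{t,x}\circ f\big).$$

The matrix $G_{t,x}$ is held fixed while the jet is taken. Since $SU(2)$ preserves $\sigma$, each $s_t(x)$ is the jet of a genuine solution. Moreover $s_0=j^qf$. So $s_t$ is a loop in $\mathcal{BM}_{\mu_\kappa}$ based at $i_\kappa(f)$.

Its underlying loop of maps is

$$(t,x)\longmapsto\Phi(t,x)\cdot\big(\Phi(0,x)^{-1}f(x)\big).$$

Both $\Phi(0,\cdot)\colon S^2\to S^3$ and $f$ are null-homotopic, so the map in parentheses is homotopic to the constant $[1:0]$. The underlying loop is therefore homotopic to $\eta\circ\Phi$, and is essential by Proposition 4.1.

On the other hand, every map in $\mathcal M_{\mu_\kappa}$ is non-surjective, by §3.2. By Proposition 5.1, the class of $s_t$ is not in the image of $\pi_1(\mathcal M_{\mu_\kappa},f)$. This proves **part 5** and completes the proof of Theorem 2.4. $\square$

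**Remark 5.2 (Coffey's model spaces).** The smaller of the two spaces in [Cof05, Definition 3.1] consists of non-surjective maps. The larger contains the loop $h_t\circ\psi$, whose members are surjective and are injective on $H_+$. So the argument of §5.1 proves part 4 for that pair as well.

**Remark 5.3 (Transverse forms).** Coffey [Cof05, Remark 2.4] raises the possibility that the parametric $h$-principle holds when $\mu$ vanishes transversely along $\gamma$. In general it does not. Take $\mu=\frac\kappa\pi\,y\,dy\wedge d\theta$ with $0<\kappa<1$. The map $p_F\big(\sqrt{\kappa(1-y^2)/\pi}\;e^{-i\theta}\big)$ is a smooth solution, and the proof of Lemma 3.6 shows that no solution is surjective. These are the only properties of the form used in §5.2. That argument therefore applies, for $C^q$ maps or for smooth maps.

## 6 Appendix

### 6.1 Proof of the gluing lemma

Let $\rho\colon(D^k,\partial D^k)\to(X,Y)$ be given. Triangulate $D^k$ so finely that $\rho$ sends each $k$-simplex $T$ into some $U_T\in\mathcal U$. For any simplex $\tau$, put $U_\tau=\bigcap_{T\supset\tau}U_T$. Then $\rho(\tau)\subset U_\tau$, and $U_{\tau'}\subset U_\tau$ whenever $\tau'$ is a face of $\tau$.

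We build a homotopy of $\rho$ by induction on $\dim\tau$, sending $\tau\times I$ into $U_\tau$ and $\tau\times\{1\}$ into $Y$. For $\tau\subset\partial D^k$, take the constant homotopy. For any other $\tau$, the homotopy is already defined on the disc $(\tau\times\{0\})\cup(\partial\tau\times I)$. It sends this disc into $U_\tau$ and its boundary into $Y$. By hypothesis the disc can be deformed within $U_\tau$, rel boundary, into $Y\cap U_\tau$. After reparametrization, this deformation is the required extension over $\tau\times I$. $\square$

### 6.2 Proof of Moser's lemma in class $C^l$

Identify $H_+$ with $\mathbb R^2$ and write $\omega-\omega'=w\,dx_1\wedge dx_2$. The function $w$ is $C^l$, has compact support, and has integral $0$. Let $v(x_1)=\int w\,dx_2$, and let $e(x_2)$ be a smooth bump function of integral $1$. Then

$$\beta=\Big(\int_{-\infty}^{x_1}v\Big)\,e\,dx_2-\Big(\int_{-\infty}^{x_2}(w-ve)\Big)\,dx_1$$

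is a compactly supported $C^l$ form with $d\beta=\omega-\omega'$.

The forms $\omega_t=\omega'+t\,d\beta$, $t\in I$, vanish nowhere on $H_+$. So the equation $\iota_{V_t}\omega_t=-\beta$ defines a compactly supported $C^l$ vector field $V_t$. Its flow $\psi_t$ is $C^l$ and satisfies $\frac{d}{dt}\psi_t^*\omega_t=0$, whence $\psi_1^*\omega=\omega'$. Do the same on $H_-$, and extend by the identity across $\gamma$. $\square$
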